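\documentclass[a4paper,12pt]{article}

\usepackage[intlimits]{amsmath}
\usepackage{amssymb,amsthm,cite}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\pr}{\partial}
\newcommand{\dom}{\Omega}
\newcommand{\sig}{\Sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\ep}{\epsilon}
\newcommand{\sl@}{}
\newcommand{\rl}{\sqrt{\lambda}\,}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{dfn}{Definition}[section]

\title{Nodal sets of eigenfunctions for an elliptic PDE with discontinuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
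\maketitle

\begin{abstract}
We study Yau's nodal set problem for composite media, that is, for elliptic operators whose coefficients jump across a $C^2$ hypersurface. For piecewise analytic coefficients we prove that the nodal set of an eigenfunction with large eigenvalue $\lambda$ has measure comparable to $\sqrt\lambda$, provided the two metrics induced on the interface are close to being conformal. This covers isotropic media of any contrast in every dimension, weakly anisotropic media, and all planar media. For piecewise smooth coefficients we obtain a polynomial upper bound under the same condition. We then show that for strongly anisotropic jumps there is no upper bound at all. In every dimension $n\geq3$ there is a piecewise smooth medium, with flat interfaces, in which an eigenfunction has a nodal set of infinite measure.
\end{abstract}

\section{Introduction}

The size of the zero set of a solution to an elliptic equation is governed by quantitative unique continuation. Yau \cite{Y} conjectured that the zero set of a Laplace eigenfunction has hypersurface measure comparable to $\sqrt\lambda$, and Donnelly and Fefferman \cite{DF} proved this for analytic metrics. For smooth metrics the measure is finite \cite{HS}, and Logunov \cite{L1,L2} proved a polynomial upper bound and the conjectured lower bound. Recent preprints \cite{O1,O2} give smooth metrics for which the conjectured upper bound fails. In Euclidean domains the sharp upper bound survives a non-analytic boundary, see \cite{LMNN} for the Dirichlet problem and \cite{CY} for the Neumann problem. Here we consider the same question for a body made of several materials.

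The difficulty is that the zero set may accumulate on the interface. Counting arguments such as those of \cite{L1,LMNN} rest on the fact that the doubling index of a solution essentially cannot increase as the scale decreases. At an interface, a doubling inequality was obtained in \cite{DFV} for $\dv(a\nabla u)=0$ with scalar $a$. For matrix coefficients one has the Carleman estimates of \cite{LL}, the three-region inequality of \cite{FLVW}, and the propagation of smallness theorem of C\^arstea and Wang \cite{CW}. None of these three prevents the index from growing. We know of no earlier upper bound, or proof of finiteness, for the nodal measure near a non-analytic interface in dimension $n\geq3$.

We use the idea of \cite{CW}: an inequality that crosses the interface at one fixed scale can be rescaled, with the same constants, and then iterated. We show that for a large class of jumps the iteration makes the doubling index decay \emph{on average} along the interface, which suffices for the sharp bound. We also show that outside this class the average can grow, and that the nodal measure can then be infinite.

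\subsection{Notations}

Let $\dom$ be a bounded connected $C^2$ domain in $\R^n$, or a flat torus $\T^n$, with $n\geq2$. Let $\sig\subset\dom$ be a compact $C^2$ hypersurface without boundary. The components of $\dom\setminus\sig$ are called \emph{phases}. We consider a real symmetric matrix $A$ and a function $\rho$ with
\begin{equation*}
\Lambda^{-1}I\leq A\leq\Lambda I,\qquad \Lambda^{-1}\leq\rho\leq\Lambda .
\end{equation*}
They are \emph{piecewise smooth} (\emph{piecewise analytic}) if their restrictions to each phase extend to $C^\infty$ (real analytic) functions near its closure. An eigenfunction is a real weak solution $u\in H^1(\dom)\setminus\{0\}$ of
\begin{equation}\label{eq}
-\dv(A\nabla u)=\lambda\rho u,\qquad\lambda>0,
\end{equation}
with the Dirichlet or the Neumann condition on $\pr\dom$. It is continuous, and we put $Z(u)=\{u=0\}$.

We write $\Hm^{d}$ for Hausdorff measure, $\|u\|_D=\|u\|_{L^2(D)}$, and
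\begin{equation*}
N(z,r)=\log\frac{\|u\|_{B_{4r}(z)}}{\|u\|_{B_r(z)}}
\end{equation*}
for the doubling index. The last coordinate is denoted by $y$, and $B_r^\pm=B_r\cap\{\pm y>0\}$. The subscripts $\pm$ indicate one-sided limits.

\begin{dfn}
The \emph{mismatch} of $A$ at $P\in\sig$ is
\begin{equation*}
\mathfrak m(P)=\max_{\xi}\frac{A_+(P)^{-1}\xi\cdot\xi}{A_-(P)^{-1}\xi\cdot\xi}\Big/\min_{\xi}\frac{A_+(P)^{-1}\xi\cdot\xi}{A_-(P)^{-1}\xi\cdot\xi},
\end{equation*}
where $\xi$ runs over the unit vectors tangent to $\sig$ at $P$.
\end{dfn}

Thus $\mathfrak m\equiv1$ if $A$ is scalar, whatever the size of its jump, and also whenever $n=2$.

\subsection{Main results and outline}

\begin{thm}\label{main-1}
There is $\kappa_0>0$, depending only on $n$ and $\Lambda$, such that the following holds if $\mathfrak m\leq1+\kappa_0$ on $\sig$.
\begin{enumerate}
\item[(i)] If $A,\rho$ are piecewise analytic, then every eigenfunction with sufficiently large $\lambda$ satisfies
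\begin{equation*}
c\sqrt\lambda\leq\Hm^{n-1}(Z(u))\leq C\sqrt\lambda .
\end{equation*}
The upper bound holds for all $\lambda$.
\item[(ii)] If $A,\rho$ are piecewise smooth, then $\Hm^{n-1}(Z(u))\leq C\lambda^{\alpha/2}$, where $\alpha$ depends only on $n$.
\end{enumerate}
The constants $c,C>0$ depend on $\dom,\sig,A,\rho$.
\end{thm}

The condition on the mismatch cannot be removed from (ii).

\begin{thm}\label{main-2}
For every $n\geq3$ there are piecewise smooth coefficients $A,\rho$ on a flat torus $\T^n$, with $\sig$ the union of two parallel flat subtori, and an eigenfunction $u$ such that
\begin{equation*}
\Hm^{n-1}(Z(u))=\infty .
\end{equation*}
\end{thm}

The proof of Theorem \ref{main-1} subdivides cubes along the interface, as \cite{LMNN} does along the boundary, and adapts the hyperplane lemma of \cite{L1}. The new point is that monotonicity of the doubling index is needed only over a fixed finite range of scales. Over such a range it follows from a Carleman estimate that is stable under small changes of the mismatch. For Theorem \ref{main-2} we glue explicit solutions whose sizes follow a self-similar profile. The frequency then grows, from one scale to the next, faster than the area on which it grows shrinks.

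Section \ref{KNOWN} collects the results we quote and puts them in scale invariant form. Section \ref{DOUBLING} proves the decay of the average doubling index. Theorems \ref{main-1} and \ref{main-2} are proved in sections \ref{PROOF1} and \ref{PROOF2}. Section \ref{CONS} gives two consequences and says what is left open.

\section{Known results and extensions}\label{KNOWN}

As in \cite{Lin}, we associate with $u$ its lift $U(X,t)=u(X)e^{\sqrt\lambda t}$. Then $Z(U)=Z(u)\times\R$ and
\begin{equation}\label{lift}
\dv(\mathcal A\nabla U)=0,\qquad \mathcal A=\diag(A,\rho).
\end{equation}
Passing between $u$ and $U$ on a set of size $r$ costs a factor $e^{C\sqrt\lambda r}$. The jump of $\mathcal A$ may have a large mismatch even if $A$ is scalar, so it matters that \cite{CW} allows arbitrary jumps.

\subsection{Estimates inside one phase}

Inside a phase, $U$ is harmonic for a smooth, or analytic, Riemannian metric which extends past the boundary of the phase. The local nodal estimates for harmonic functions, applied to $U$, read as follows.

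\begin{thm}[\cite{DF,Lin,L1,L2}]\label{interior}
If $B_{4r}(z)$ is contained in a phase, then
\begin{equation*}
\Hm^{n-1}(Z(u)\cap B_r(z))\leq Cr^{n-1}\big(N(z,r)+1+\rl r\big)^\alpha .
\end{equation*}
Here $\alpha=1$ for piecewise analytic coefficients and $\alpha=\alpha(n)\geq1$ for piecewise smooth ones. In both cases $\Hm^{n-1}(Z(u))\geq c\sqrt\lambda$ for large $\lambda$. The constants are independent of $u,\lambda,z,r$.
\end{thm}

The lower bound uses only a fixed ball inside one phase. There the zeros of $u$ are $C\lambda^{-1/2}$-dense, and the lower bound of \cite{L2} for harmonic functions applies around each of them. From now on $\alpha$ is the exponent in Theorem \ref{interior}.

\begin{thm}[{special case of \cite[Theorem 1.7]{ARRV}}]\label{cauchy}
Let $U$ solve \eqref{lift} in a unit cube, where $\mathcal A$ is Lipschitz. Suppose that the $L^2$ norm of $U$ is at most $1$, that $U$ is $C^1$ up to one face, and that $|U|+|\nabla U|\leq\eta\leq1$ on that face. Then $\|U\|_B\leq C\eta^\delta$ on the concentric ball $B$ of radius $1/4$. The constants $C,\delta>0$ depend only on the dimension and on the ellipticity and Lipschitz constants.
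\end{thm}

\subsection{Estimates across the interface}

Let now $\mathcal A$ be any symmetric uniformly elliptic matrix that is Lipschitz on each side of $\{y=0\}$.

\begin{thm}[{special case of \cite[Theorem 1.1]{CW}}]\label{CW}
Let $U$ solve \eqref{lift} in $O=B_4\times(-2,2)$, let $D=B_2\times(-1,1)$, and let $B\subset D$ be a ball of radius at least $1/K$. Then
\begin{equation*}
\|U\|_D\leq C\|U\|_B^\delta\|U\|_O^{1-\delta},
\end{equation*}
where $C>0$ and $\delta\in(0,1)$ depend only on $n$, $K$, and the ellipticity and Lipschitz constants.
\end{thm}

We also use the standard regularity estimate for solutions of \eqref{lift} (see \cite{LU,LV}): for some $\beta_0>0$,
\begin{equation}\label{reg}
\|U\|_{H^2(B_1^\pm)}+\|U\|_{C^{1,\beta_0}(\overline{B_1^\pm})}\leq C\|U\|_{B_2}.
\end{equation}

\subsection{Scaling near the interface}

\begin{lem}\label{chart}
Assume $\mathfrak m\leq1+\kappa_0$ with $0<\kappa_0\leq1$. Each $P\in\sig\cup\pr\dom$ is the origin of a bi-Lipschitz chart in which the hypersurface is $\{y=0\}$ and $u$, reflected if $P\in\pr\dom$, solves an equation of the form \eqref{eq}. There are positive constants $a_\pm,R_0$ such that, for $z\in\{y=0\}$ with $|z|\leq R_0$ and for $0<R\leq R_0$, the new coefficients satisfy
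\begin{equation}\label{normal}
A(z+R\,\cdot)=a_\pm G\ \text{ in }B_4^\pm,\qquad \|G-I\|_{W^{1,\infty}(B_4^\pm)}\leq C\kappa_0 .
\end{equation}
The constant $C$, the upper and lower bounds for $a_\pm$, and the ellipticity and one-sided Lipschitz constants of the rescaled $A,\rho$ depend only on $n,\Lambda$.
\end{lem}

\begin{proof}
Flatten the hypersurface by a $C^2$ map whose differential at $P$ is orthogonal. At a boundary point extend $u$ oddly or evenly, which creates an interface with mismatch $1$. Write
\begin{equation*}
A_\pm(0)=\begin{pmatrix}A'_\pm&b_\pm\\ b_\pm^T&c_\pm\end{pmatrix},\qquad S_\pm=A'_\pm-\frac{b_\pm b_\pm^T}{c_\pm}.
\end{equation*}
The matrix $S_\pm^{-1}$ is the tangential block of $A_\pm(0)^{-1}$. Hence, after a linear change of the tangential variable $x$, we have $S_\pm=s_\pm(I+O(\kappa_0))$ with scalars $s_\pm$. The piecewise linear map
\begin{equation*}
(x,y)\mapsto\big(x-yb_\pm/c_\pm,\ y\sqrt{s_\pm/c_\pm}\big),\qquad\pm y\geq0,
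\end{equation*}
transforms $A_\pm(0)$ into $\sqrt{s_\pm c_\pm}\diag(S_\pm/s_\pm,1)$. It remains to take $R_0$ small.
\end{proof}

We work in such a chart, at points and scales allowed by Lemma \ref{chart}. A \emph{cube} $Q$ is a closed $(n-1)$-dimensional cube in $\{y=0\}$, with center $z_Q$ and side $\ell=\ell(Q)$. We put
\begin{equation*}
\widehat Q=Q\times[-\ell,\ell]\subset B_{n\ell}(z_Q),\qquad N(Q)=\sup_{z\in Q}N(z,n\ell).
\end{equation*}

\begin{lem}\label{scaled}
If $z\in\{y=0\}$ and $B\subset B_{2r}(z)$ is a ball of radius at least $r/K$, then
\begin{equation}\label{prop}
\log\frac{\|u\|_{B_{4r}(z)}}{\|u\|_B}\leq C_K\big(N(z,r)+1+\rl r\big).
\end{equation}
For every cube $Q$,
\begin{equation}\label{data}
\sup_Q\big(|u|+\ell|\nabla u_+|\big)\geq e^{-C(N(Q)+1+\sqrt\lambda\ell)}\,\ell^{-n/2}\|u\|_{B_{4n\ell}(z_Q)} .
\end{equation}
Here $C$ depends only on $n,\Lambda$, and $C_K$ also on $K$.
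\end{lem}

\begin{proof}
Theorem \ref{CW}, applied to the lift of $u(z+r\,\cdot)$, gives
\begin{equation}\label{three}
\|u\|_{B_{2r}(z)}\leq e^{C_K(1+\sqrt\lambda r)}\|u\|_B^{\delta}\|u\|_{B_{4r}(z)}^{1-\delta},
\end{equation}
with constants independent of $r$. This implies \eqref{prop}. Next apply Theorem \ref{cauchy} to the rescaled lift over $Q\times[0,\ell]$, and bound the norm on the inner ball from below by \eqref{prop} with $r=n\ell$. This gives \eqref{data}.
\end{proof}

Inequality \eqref{three} also holds for balls inside a phase. Cover $\overline\dom$ by finitely many sets on which it applies, and chain the inequalities. Since $\dom$ is connected, every ball $B\subset\dom$ of radius $r$ satisfies
\begin{equation}\label{global}
\|u\|_B\geq e^{-C(r)(1+\sqrt\lambda)}\|u\|_\dom ,
\end{equation}
where $C(r)$ depends also on $\dom,\sig,A,\rho$. In particular all doubling indices are finite.

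\section{An intermediate result on doubling indices}\label{DOUBLING}

In this section constants depend only on $n,\Lambda$, unless stated otherwise.

\begin{thm}\label{drift}
There are an integer $K\geq2$ and constants $\kappa_0>0$, $C_2\geq1$ with the following property. If \eqref{normal} holds and a cube $Q$ of side $\ell$ is divided into $K^{n-1}$ equal cubes $q$, then
\begin{equation*}
K^{1-n}\sum_qN(q)^\alpha\leq\frac12N(Q)^\alpha+C_2\big(1+(\rl\ell)^\alpha\big).
\end{equation*}
\end{thm}

\subsection{Monotonicity over a finite range of scales}

\begin{lem}\label{mono}
There is $C_1\geq1$ with the following property. For every $K\geq4$ there are $\kappa_0(K)>0$ and $C_K$ such that, if \eqref{normal} holds, then
\begin{equation*}
N(z,r)\leq C_1N(z,R)+C_K(1+\rl R),\qquad R/K\leq r\leq R,\quad z\in\{y=0\}.
\end{equation*}
\end{lem}

What matters is that $C_1$ is independent of $K$. Carleman weights for transmission problems have a convex corner at the interface, see \cite{LL}. We use a small corner, rounded at the scale of the inverse Carleman parameter, so that integration by parts suffices.

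\begin{proof}
Rescale so that $z=0$ and $R=1$. For $r\geq1/4$ use \eqref{prop}. Let $1/K\leq r\leq1/4$, write $a=a_\pm$ for $\pm y>0$, and let $\kappa\leq1$ be the bound for $G-I$ in \eqref{normal}.

\emph{The weight.} Put $\beta=1/\log K$ and
\begin{gather*}
\varphi=\beta^{-1}|X|^{-\beta},\qquad \nu=(2+\beta)|X|^{-\beta-2},\\
\omega(y)=2\log\cosh(\sigma\tau y),\qquad\Phi=\tau\varphi+\omega .
\end{gather*}
Then
\begin{equation}\label{omega}
|\omega'|\leq2\sigma\tau,\quad \omega''=2\sigma^2\tau^2-\tfrac12\omega'^2>0,\quad\omega'''=-\omega'\omega'',\quad y^2\omega''\leq2 .
\end{equation}
The radial and tangential eigenvalues of $\nabla^2\varphi$ are $(1+\beta)|X|^{-\beta-2}$ and $-|X|^{-\beta-2}$. We may therefore fix $\sigma=\sigma(K)\leq1/100$ so that
\begin{equation}\label{convex}
2\nabla^2\varphi+\nu I\geq cI,\qquad(2\nabla^2\varphi-\nu I)\nabla\Phi\cdot\nabla\Phi\geq c\tau^2
\end{equation}
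for $1/(4K)\leq|X|\leq4$. Until \eqref{carleman}, the constants $c,C$ may depend on $K$, but not on $\kappa,\tau,r$. We take $\tau\geq C(1+\sqrt\lambda)$ with $C$ large.

Let $\chi$ be a smooth cutoff, equal to $1$ for $3r/4\leq|X|\leq3$ and supported in $r/2<|X|<7/2$. Set
\begin{gather*}
v=\chi e^\Phi u,\qquad E=|\nabla v|^2+\tau^2v^2,\qquad \mathcal E=\int\omega''(v_y^2+\omega'^2v^2),\\
\mathcal R=\tau^4\int_{\{r/4<|X|<r\}\cup\{2<|X|<4\}}e^{2\Phi}u^2 .
\end{gather*}

\emph{The quantity $\mathcal E$ controls the traces.} From $\int\pr_y(\omega'\omega''v^2)=0$ and \eqref{omega} we get
\begin{equation*}
2\sigma^2\tau^2\int\omega''v^2=\int\omega''\big(\tfrac32\omega'^2v^2-2\omega'vv_y\big)\leq3\mathcal E .
\end{equation*}
On balls of radius comparable to $1/\tau$, the functions $e^\Phi$ and $\omega''$ are comparable to constants, and $\omega''\approx\tau^2$ if the ball meets $\{y=0\}$. Apply \eqref{reg}, or its interior version, on a cover of $\supp\chi$ by such balls with bounded overlap. Those meeting $\supp\nabla\chi$ contribute at most $C\mathcal R$. Hence
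\begin{equation}\label{trace}
\int\omega''E+\tau\int_{y=0}(E_++E_-)\leq C\tau^2\int\omega''v^2+C\mathcal R\leq C(\mathcal E+\mathcal R).
\end{equation}

\emph{The Carleman estimate.} On each side define
\begin{gather*}
\mathcal Sv=\dv(G\nabla v)+Vv,\qquad V=G\nabla\Phi\cdot\nabla\Phi+\lambda\rho/a,\\
\mathcal Mv=2G\nabla\Phi\cdot\nabla v+(\Delta\Phi+\tau\nu)v .
\end{gather*}
Outside $\supp\nabla\chi$ the equation reads $\mathcal Sv-\mathcal Mv=(\dv(G\nabla\Phi)-\Delta\Phi-\tau\nu)v$. Therefore
\begin{equation}\label{upper}
-2\int a\,\mathcal Sv\,\mathcal Mv\leq\int a|\mathcal Sv-\mathcal Mv|^2\leq C\int(1+\kappa\omega'')E+C\mathcal R .
\end{equation}
Integration by parts on each side, which is justified by \eqref{reg}, gives
\begin{equation}\label{parts}
-\int a\,\mathcal Sv\,\mathcal Mv=\int a\,\mathcal I+\mathcal B+O\Big(\int\big(1+\lambda/\tau+\kappa\tau+\kappa\omega''\big)E\Big),
\end{equation}
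where
\begin{align*}
\mathcal I&=2\nabla^2\Phi\nabla v\cdot\nabla v+2(\nabla^2\Phi\nabla\Phi\cdot\nabla\Phi)v^2+\tau\nu(|\nabla v|^2-|\nabla\Phi|^2v^2)+\omega'''vv_y,\\
\mathcal B&=\int_{y=0}\Big[a(G\nabla v)_n\,\mathcal Mv-a(G\nabla\Phi)_n\,(G\nabla v\cdot\nabla v-Vv^2)\Big]_-^+ .
\end{align*}
The error in \eqref{parts} collects the terms containing $G-I$, $\nabla G$ or $\lambda$, and the term $\tau v\nabla(\Delta\varphi+\nu)\cdot\nabla v$.

Since $\Phi_y=\omega'+O(\tau|y|)$, \eqref{omega} and \eqref{convex} imply
\begin{align*}
\mathcal I&\geq c\tau E+2\omega''(v_y^2+\Phi_y^2v^2)-\omega'\omega''vv_y\\
&\geq (c\tau-C)E+\omega''(v_y^2+\omega'^2v^2).
\end{align*}
On $\{y=0\}$ we have $\Phi_y=0$. So $(G\nabla\Phi)_n=O(\kappa\tau)$ there, and the jump of $\mathcal Mv$ is $O(\kappa\tau)(|\nabla v_+|+|\nabla v_-|)$. The flux $a(G\nabla u)_n$ is continuous, so outside $\supp\nabla\chi$ the jump of $a(G\nabla v)_n$ is $O(\kappa\tau)|v|$. As $|\mathcal Mv|\leq C\tau E^{1/2}$, we obtain
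\begin{equation*}
|\mathcal B|\leq C\kappa\tau\int_{y=0}(E_++E_-)+C\mathcal R .
\end{equation*}
Together with \eqref{trace}, \eqref{upper} and \eqref{parts}, these bounds yield
\begin{equation*}
\tau\int E+\mathcal E\leq C\kappa\Big(\tau\int E+\mathcal E\Big)+C(1+\lambda/\tau)\int E+C\mathcal R .
\end{equation*}
For $\kappa$ small and $\tau\geq C(1+\sqrt\lambda)$ it follows that
\begin{equation}\label{carleman}
\tau^3\int v^2\leq C\mathcal R .
\end{equation}

\emph{Conclusion.} Regard $\varphi$ as a function of the radius. Since $0\leq\omega\leq8\sigma\tau$ in $B_4$, \eqref{carleman} gives
\begin{multline*}
e^{2\tau\varphi(4r)}\|u\|_{B_{4r}}^2+e^{2\tau\varphi(1)}\|u\|_{B_1}^2\\
\leq C_K\tau e^{16\sigma\tau}\big(e^{2\tau\varphi(r/4)}\|u\|_{B_r}^2+e^{2\tau\varphi(2)}\|u\|_{B_4}^2\big).
\end{multline*}
The choice of $\beta$ ensures $e^{-1}\leq-t\varphi'(t)\leq e^2$ on $[1/(4K),4]$. Thus $\varphi(1)-\varphi(2)>1/4$ and $\varphi(r/4)-\varphi(4r)\leq e^2\log16$. Take $\tau=10N(0,1)+C_K'(1+\sqrt\lambda)$ with $C_K'$ large. The last term on the right is then absorbed by the last term on the left. What remains is $N(0,r)\leq C\tau+C_K$ with an absolute constant $C$.
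\end{proof}

\subsection{Proof of Theorem \ref{drift}}

We take $K=K_0^m$, with $K_0$ and $m$ chosen below, and $\kappa_0=\kappa_0(K)$. Divide $Q$ in $m$ steps, each cube having $K_0^{n-1}$ children. For the cubes $q$ so obtained let
\begin{equation*}
N^*(q)=\sup\{N(z,r):z\in q,\ n\ell/K\leq r\leq n\ell(q)\}.
\end{equation*}
This does not increase from a cube to its children, and it equals $N(q)$ after the last step. Put $T=C'(1+\rl\ell)$, with $C'\geq4nC_K$ large. By Lemma \ref{mono}, $N^*(Q)\leq C_1N(Q)+T$.

We claim that if $\ell'=\ell(q)>\ell/K$ and $N^*=N^*(q)\geq T$, then some child $q'$ of $q$ has $N^*(q')\leq N^*/2$. Suppose not. Then Lemma \ref{mono} shows that each child contains a point $z'$ with
\begin{equation*}
N(z',R)\geq\frac{N^*}{4C_1}\qquad\text{for }\ \frac{4n\ell'}{K_0}\leq R\leq\ell' .
\end{equation*}
Add these inequalities over $R=4^i\cdot4n\ell'/K_0$. For $K_0\geq(16n)^2$ we obtain
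\begin{equation*}
\|u\|_{B_{4n\ell'/K_0}(z')}\leq K_0^{-cN^*}\|u\|_{B_{4n\ell'}(z_q)} .
\end{equation*}
Applying \eqref{reg} around every $z'$, we find
\begin{equation*}
\sup_q\big(|u|+\ell'|\nabla u_+|\big)\leq e^{C(1+\sqrt\lambda\ell)}K_0^{1+n/2-cN^*}\ell'^{-n/2}\|u\|_{B_{4n\ell'}(z_q)} .
\end{equation*}
Comparison with \eqref{data} gives $(cN^*-1-n/2)\log K_0\leq CN^*$, where $c,C$ do not depend on $K_0$ or $m$. This is false if $cC'\geq n+2$ and $\log K_0>2C/c$. The claim follows, with $K_0$ independent of $m$.

Let $\vartheta=K_0^{1-n}/2$. Whether or not $N^*(q)\geq T$, the average of $N^*(q')^\alpha$ over the children of $q$ is at most $(1-\vartheta)N^*(q)^\alpha+\vartheta T^\alpha$. After $m$ steps the average is at most
\begin{equation*}
(1-\vartheta)^m(C_1N(Q)+T)^\alpha+T^\alpha .
\end{equation*}
Since $C_1$ and $\vartheta$ are independent of $m$, we can choose $m$ so that $(1-\vartheta)^m(2C_1)^\alpha\leq1/2$. \qed

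\section{The proof of Theorem \ref{main-1}}\label{PROOF1}

The constant term in Theorem \ref{drift} is not summable over all scales. We compensate for it by discarding cubes in which the nodal set is regular.

\subsection{Cubes with bounded index}

\begin{lem}\label{stop}
For every $D_0$ there is $K_1$ with the following property. If $N(Q)^\alpha+(\rl\ell)^\alpha\leq D_0$ and $Q$ is divided into equal cubes of side at most $\ell/K_1$, then one of them satisfies
\begin{equation*}
\Hm^{n-1}(Z(u)\cap\widehat q)\leq C(n)\ell(q)^{n-1}.
\end{equation*}
\end{lem}

\begin{proof}
Rescale so that $\ell=1$ and $\|u\|_{B_{4n}(z_Q)}=1$. By \eqref{reg}, $u$ is bounded in $C^{1,\beta_0}$ on both halves of $\widehat Q$. The transmission conditions make $|\nabla u_+|$ and $|\nabla u_-|$ comparable. So \eqref{data} gives a point of $Q$ where either $|u|\geq c$ or both $|\nabla u_\pm|\geq c$, with $c=c(D_0)>0$. Let $q$ contain this point, and let $K_1$ be large. In the first case $u$ has no zeros in $\widehat q$. In the second, on each half of $\widehat q$ the gradient stays within $c/10$ of a fixed vector of length at least $c$. The zeros in that half then lie on a graph with Lipschitz constant at most $1$.
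\end{proof}

\subsection{Proof of Theorem \ref{main-1}}

The lower bound is contained in Theorem \ref{interior}. For the upper bounds, put $D_0=8C_2$, choose $i\geq1$ with $L=K^i\geq K_1(D_0)$, and write
\begin{equation*}
e(Q)=(\rl\ell(Q))^\alpha,\qquad D(Q)=N(Q)^\alpha+e(Q).
\end{equation*}
Start from a fixed small cube $Q_0$ centered at the origin of a chart, and call it active. Divide each active cube $Q$ into $L^{n-1}$ children. If $D(Q)\leq D_0$, discard one child given by Lemma \ref{stop}. All other children are active.

By $i$ applications of Theorem \ref{drift}, the average of $N(q)^\alpha$ over all children of $Q$ is at most $\frac12N(Q)^\alpha+2C_2(1+e(Q))$. Also $e(q)\leq e(Q)/2$. Set
\begin{equation*}
W(Q)=N(Q)^\alpha+\Gamma(1+e(Q)),\qquad\Gamma=8C_2L^{n-1}.
\end{equation*}
Summing over the active children, we get
\begin{align*}
W(Q)-L^{1-n}\sum_qW(q)&\geq\tfrac12D(Q)-2C_2+8C_2\mathbf 1_{\{D(Q)\leq D_0\}}\\
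&\geq\frac{D(Q)+1}8\geq\frac{W(Q)}{8\Gamma}.
\end{align*}
The sum of $W(Q)\ell(Q)^{n-1}$ over the active cubes of one generation therefore decays geometrically. Since $N(Q_0)\leq C(1+\sqrt\lambda)$ by \eqref{global},
\begin{equation}\label{sum}
\sum_{Q\text{ active}}W(Q)\ell(Q)^{n-1}\leq8\Gamma\, W(Q_0)\ell(Q_0)^{n-1}\leq C(1+\sqrt\lambda)^\alpha .
\end{equation}

The box $\widehat Q_0$ is covered by $Q_0$, by the boxes over the discarded cubes, and by the layers $Q\times\{\ell/L\leq|y|\leq\ell\}$ over the active cubes. In the original coordinates such a layer is covered by a bounded number of balls of radius $c\ell$, whose quadruples lie in one phase and are mapped into $B_{2n\ell}(z_Q)$. (In a boundary chart we keep only the half that belongs to $\dom$.) By \eqref{prop}, the doubling index of each ball is at most $C(N(Q)+1+\rl\ell)$. Theorem \ref{interior} bounds the nodal measure in the layer by $CW(Q)\ell^{n-1}$. The box over a discarded child of $Q$ satisfies the same bound. By \eqref{sum},
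\begin{equation*}
\Hm^{n-1}(Z(u)\cap\widehat Q_0)\leq C(1+\sqrt\lambda)^\alpha .
\end{equation*}

The interiors of finitely many boxes $\widehat Q_0$ cover $\sig\cup\pr\dom$. The rest of $\dom$ is covered by finitely many fixed balls, to which we apply Theorem \ref{interior} and \eqref{global}. Finally, the positive eigenvalues are bounded away from zero, so $1+\sqrt\lambda\leq C\sqrt\lambda$. \qed

\section{The proof of Theorem \ref{main-2}}\label{PROOF2}

It suffices to treat $n=3$, since we can then take a product with $\T^{n-3}$. On $\T^3=(\R/10\mathbb Z)^3$, with coordinates $x=(x_1,x_2,y)$, we start from
\begin{equation*}
A_0=\begin{cases}\diag(1,\ep^2,1),&0<y<5,\\ \diag(\ep^2,1,1),&-5<y<0,\end{cases}
\end{equation*}
where $\ep>0$ will be small. Every $C^1$ function satisfies the transmission conditions for $A_0$, and the equation $\dv(A_0\nabla u)=0$ is invariant under
\begin{equation}\label{sym}
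(x_1,x_2,y)\mapsto(x_2,x_1,-y).
\end{equation}

As in the counterexamples of Pli\'s \cite{P} and Alinhac \cite{A}, we cut off each solution where another one is much larger, and absorb the errors into the coefficients. Our solutions will have size about $e^{-H}$, where $H$ is built from supersolutions of $\Delta$ and of $\Delta_\infty b=\nabla^2b\,\nabla b\cdot\nabla b$. For $\Delta_\infty$, a short boundary interval has much more influence than its length suggests (compare \cite{PSSW}). Iterating such a failure of the mean value property over many scales is an idea of Wolff \cite{W}.

\subsection{A self-similar profile in the half plane}

In this subsection $X$ ranges over the closed half plane $\{y\geq0\}\subset\R^2$, neighborhoods are relative to it, and $Q=[0,1]^2$. We call a smooth function $b$ \emph{admissible} at $X$ if either $\Delta b(X)<0$, or $y>0$ and $\Delta_\infty b(X)<0$.

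\begin{lem}\label{cell}
There exist $\theta,\delta,\mu\in(0,1)$, maps $S_i(X)=(c_i,0)+\delta X$, $i=1,\dots,m$, and a Lipschitz function $h\geq1/2$ defined near $Q$, with the following properties.
\begin{enumerate}
\item[(i)] The squares $Q_i=S_i(Q)\subset(0,1)\times[0,1)$ are pairwise disjoint, and
\begin{equation}\label{gain}
(1+\theta)(m\delta)^2>1 .
\end{equation}
\item[(ii)] $h=1-\mu\delta^2y^2$ near the top and the sides of $Q$, and $h=(1+\theta)(1-\mu y^2)$ near each $Q_i$.
\item[(iii)] Locally, $h$ is the minimum of finitely many smooth functions, each admissible wherever it equals $h$.
\end{enumerate}
\end{lem}

\begin{proof}
In polar coordinates $(r,\phi)$, $0\leq\phi\leq\pi$, consider
\begin{equation*}
W_1=r^{-\gamma}(\sin\phi+b_1\sin^2\phi-b_2),\qquad W_2=r^{-5/4}\Big(\cos\tfrac54\big(\phi-\tfrac\pi2\big)+\tfrac14\Big).
\end{equation*}
The function $r^{-1}\sin\phi$ is harmonic, and
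\begin{equation*}
\Delta_\infty(r^{-1}\sin\phi)=2r^{-7}\sin\phi,\qquad\Delta(r^{-1}\sin^2\phi)=r^{-3}(2-3\sin^2\phi).
\end{equation*}
Choose first $b_1>0$ small, and then $b_2\in(0,1/4)$ small and $\gamma<1$ close to $1$. By homogeneity and continuity,
\begin{equation*}
\Delta W_1>0\ \text{ if }\sin\phi\leq\tfrac12,\qquad\Delta_\infty W_1>0\ \text{ if }\sin\phi\geq\tfrac12 .
\end{equation*}
Moreover $\Delta W_2>0$ everywhere. Both functions are positive for $\sin\phi\geq1/2$ and negative for $\sin\phi$ near $0$. Fix $y_0\in(0,1)$ so small that $W_2>W_1$ when $\sin\phi\geq1/2$ and $r\leq2y_0$, and let
\begin{equation*}
V(x,y)=\max(W_1,W_2)(x,y+y_0).
\end{equation*}
On $\{y=0\}$, $W_1$ can attain the maximum only where $\sin\phi<1/2$. So $-V$ has property (iii). The function $V$ is bounded, $|V(X)|\leq C|X|^{-\gamma}$, and $V(x,0)<0$ for $|x|\geq R_1$, where $R_1$ is a constant. For $L\geq1$ we have $V\geq c_0L^{-\gamma}$ on $(\{0\}\times[0,L])\cup([-L,L]\times\{L\})$.

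Put $s=1/(2\sup V)$, $\theta=sc_0L^{-\gamma}/3$, $\Pi=[0,JL]\times[0,L]$, and
\begin{equation*}
g(x,y)=1+2\theta-s\max_{j=0,\dots,J}V(x-jL,y).
\end{equation*}
Then $g\geq1/2$ everywhere, and $g\leq1-\theta$ on the top and the sides of $\Pi$. On the other hand, $g>1+\theta$ on the $J$ segments $[jL+R_1,(j+1)L-R_1]\times\{0\}$, $0\leq j<J$. Also $g>1+\theta$ at distance at least $C_0L$ from $\Pi$, with $C_0$ independent of $L$ and $J$.

Consider the square with base $[-2C_0L,JL+2C_0L]$. The $J$ segments occupy the fraction
\begin{equation*}
\varkappa=\Big(1-\frac{2R_1}L\Big)\frac J{J+4C_0}
\end{equation*}
of its base. Since $\gamma<1$, we can choose $L$ and then $J$ so large that $(1+\theta)\varkappa^2>1$. Map this square onto $Q$ by a translation and a dilation, keeping the names $g$ and $\Pi$. For small $\delta$ we can place disjoint squares $Q_i$ on the segments, inside $\Pi\cap\{g>1+\theta\}$, so that \eqref{gain} holds. Finally, for small $\mu$, let
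\begin{equation*}
h=\begin{cases}\min\big(g,(1+\theta)(1-\mu y^2)\big)&\text{in }\Pi,\\ \min\big(g,1-\mu\delta^2y^2\big)&\text{outside }\Pi.\end{cases}
\end{equation*}
Both expressions equal $g$ near the top and the sides of $\Pi$. Properties (ii) and (iii) follow.
\end{proof}

Let $F$ be the closure of $Q\setminus\bigcup Q_i$. For a word $w=(i_1,\dots,i_j)$ of length $|w|=j$, put $S_w=S_{i_1}\circ\dots\circ S_{i_j}$. Let $\mathcal C\times\{0\}=\bigcap_j\bigcup_{|w|=j}S_w(Q)$ be the associated Cantor set, and $d(X)$ the distance to it. Define $H=+\infty$ on the Cantor set and
\begin{equation}\label{H}
H=(1+\theta)^{|w|}\,h\circ S_w^{-1}\qquad\text{on }S_w(F).
\end{equation}
By (ii) this is consistent. For $|w|\geq1$, formula \eqref{H} remains valid on the image under $S_w$ of a fixed small neighborhood of $F$, and on that image $d\approx\delta^{|w|}$. Therefore
\begin{equation}\label{size}
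c\,d^{-p}\leq H\leq C\,d^{-p}\ \text{ in }Q,\qquad\text{where }\delta^{-p}=1+\theta .
\end{equation}

\begin{lem}\label{touch}
There are $c,C,t>0$ such that, for all small $\varrho>0$, every $a\in F$ admits a function $\psi_a$ with
\begin{equation}\label{psi}
h+c|X-a|^2\leq\psi_a\leq h+C|X-a|\qquad\text{in }B_\varrho(a)\cap\{y\geq0\},
\end{equation}
which is of one of two types.
\begin{enumerate}
\item[(I)] $\psi_a=\re f_a$, where $f_a$ is a complex quadratic polynomial with coefficients bounded by $C$.
\item[(II)] $\psi_a=h(a)+s_a(|X-P_a|-t)$, where $|a-P_a|=t\geq2\varrho$, $c\leq s_a\leq C$, and $B_{2\varrho}(a)\subset\{y>0\}$.
\end{enumerate}
Near the top of $Q$ we may use type (I).
\end{lem}

\begin{proof}
Let $b$ be one of the functions in (iii), with $b(a)=h(a)$. By compactness we may assume, with uniform constants, that $h\leq b$ near $a$ and that one of two alternatives holds. Either $\Delta b(a)\leq-c$, or $a$ has height at least $c$ and $\Delta_\infty b(a)\leq-c$.

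In the first case, subtract $\frac14\Delta b(a)|X-a|^2$ from the second order Taylor polynomial of $b$ at $a$. In the second, take $s_a=|\nabla b(a)|$ and $P_a=a-t\nabla b(a)/s_a$. Then $\psi_a$ and $b$ agree to first order at $a$. The Hessian of $\psi_a$ has eigenvalue $0$ in the direction of $\nabla b(a)$, where the Hessian of $b$ is uniformly negative, and eigenvalue $s_a/t$ in the orthogonal direction. For small fixed $t$, the Hessian of $\psi_a-b$ at $a$ is thus uniformly positive definite. Taylor's formula gives the first inequality in \eqref{psi}. The second holds because $h$ and $\psi_a$ are Lipschitz and agree at $a$.
\end{proof}

Fix $\varrho$ small. Choose smooth cutoffs $\chi_a$ on $\R^2$ that are independent of $y$ for $y\leq0$ and that, on $\{y\geq0\}$, are supported in $B_\varrho(a)$ and equal to $1$ in $B_{\varrho/10}(a)$.

\subsection{Building blocks}

Let $S=\mathcal C\times\mathcal C\times\{0\}\subset\T^3$ and $r(x)=\dist(x,S)$. With $y_\pm=\max(\pm y,0)$, we have $r^2=d(x_1,y_+)^2+d(x_2,y_-)^2$. By \eqref{size}, near $S$,
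\begin{equation}\label{target}
\mathbf H(x):=\min\big(H(x_1,y_+),H(x_2,y_-)\big)\approx r^{-p}.
\end{equation}

We will choose a large constant $M$, then a small $\kappa<\varrho/20$, and set $\ep=\kappa/M$. Let $F'$ be a finite $\kappa$-dense subset of $F$. We include in it a point $a^*$ from the interior of $F$, close to the top of $Q$. Let $\eta_j$ be smooth, equal to $1$ for $r\leq M\delta^j$, supported in $\{r\leq2M\delta^j\}$, with derivatives of order $l$ bounded by $C_l\delta^{-lj}$.

A \emph{block of the first family} is a pair $\pi=(w,a)$ with $a\in F'$ and $j=|w|\geq j_0$, where $j_0$ is so large that \eqref{target} holds on $\supp\eta_j$. Put
\begin{equation*}
k=(1+\theta)^j,\qquad (X_1,X_2)=S_w^{-1}(x_1,y),\qquad\chi_\pi=\chi_a(X_1,X_2)\,\eta_j(x).
\end{equation*}
To each block we attach an exponent $\Psi_\pi$ and finitely many real solutions $U_{\pi,i}$ of $\dv(A_0\nabla U)=0$ near $\supp\chi_\pi$.

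\emph{Type (I).} Let $\zeta=X_1+iX_2$ for $y\geq0$, and $\zeta=X_1+i\ep X_2$ for $y<0$. For an entire function $f$ set
\begin{equation*}
\mathsf Ef=\begin{cases}f(\zeta),&y\geq0,\\ \frac12(1+\ep^{-1})f(\zeta)+\frac12(1-\ep^{-1})f(\bar\zeta),&y<0.\end{cases}
\end{equation*}
This function is $C^1$ and solves the equation, and so does $x_2\mathsf Ef$. The $U_{\pi,i}$ are
\begin{equation*}
\re\mathsf E(Pe^{-kf_a})\quad\text{and}\quad x_2\re\mathsf E(Pe^{-kf_a}),
\end{equation*}
where $P$ runs over a fixed real basis of the complex polynomials of degree at most $3$. We take $U_{\pi,0}=\re\mathsf E(e^{-kf_a})$, and
\begin{equation*}
\Psi_\pi=\begin{cases}k\re f_a(\zeta),&y\geq0,\\ k\min(\re f_a(\zeta),\re f_a(\bar\zeta)),&y<0.\end{cases}
\end{equation*}

\emph{Type (II).} Here $\supp\chi_\pi\subset\{y>0\}$, and the equation is Laplace's equation in $(X_1,X_2,z)$, with $z=x_2/(\ep\delta^j)$. Let $(R,\phi)$ be polar coordinates about $P_a$. If $G(R,z)$ is harmonic in its two variables, then $R^{-1/2}\cos((\phi-\phi_0)/2)\,G(R,z)$ is harmonic in $\R^3$. We take $\Psi_\pi=k\psi_a$ and the solutions
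\begin{equation*}
R^{-1/2}\cos\frac{\phi-\phi_0}2\ \re\big(P(R+iz)\,e^{-k(\psi_a+is_az)}\big),\qquad\phi_0\in\{0,\pi\},
\end{equation*}
where $P$ runs over a fixed real basis of the complex polynomials of degree at most $1$. Any one of these may serve as $U_{\pi,0}$.

The \emph{blocks of the second family} are the images of these under \eqref{sym}. On $\supp\chi_\pi$ we have $c\delta^j\leq r\leq2M\delta^j$, and the supports have bounded overlap. Write $\mathcal JU=(U,\nabla U)\in\R^4$.

\begin{lem}\label{jets}
At every point of $\supp\chi_\pi$, the one-sided derivatives of $U_{\pi,i}$ of order $l$ are bounded by $\delta^{-C_lj}e^{-\Psi_\pi}$. Moreover, the vectors $\sum_it_i\mathcal JU_{\pi,i}$, $|t_i|\leq1$, fill a ball of radius $\delta^{Cj}e^{-\Psi_\pi}$ about the origin of $\R^4$. The constants may depend on $M$ and $\kappa$, but not on $\pi$.
\end{lem}

\begin{proof}
The upper bounds follow from the formulas, since $k=\delta^{-pj}$. In the rest of the proof, ``bounded'' means bounded by $\delta^{-Cj}$.

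For type (I) and $y\geq0$, a linear $P$ with bounded coefficients gives any value and $(x_1,y)$-gradient of size $e^{-\Psi_\pi}$ at a given point $x^0$. Multiplication by $x_2-x_2^0$ supplies the $x_2$-derivative. By the bound on second derivatives, the conclusion extends to $-\delta^{C'j}\leq X_2<0$ if $C'$ is large. For $X_2<-\delta^{C'j}$, choose a cubic $P$ with a double zero at whichever of $\zeta,\bar\zeta$ has the larger $\re f_a$, and with prescribed value and derivative at the other point. Its coefficients are bounded because $|\zeta-\bar\zeta|\geq2\ep\delta^{C'j}$, and we conclude as before.

For type (II), linear combinations allow any $\phi_0$. At the given point, $\phi_0=\phi$ yields the value and the derivatives in $R$ and $z$, and $\phi_0=\phi+\pi$ yields the derivative in $\phi$.
\end{proof}

\begin{lem}\label{dominate}
Let $\Psi(x)=\min\{\Psi_\pi(x):x\in\supp\chi_\pi\}$. We can choose $M$, $\kappa$ and $r_1>0$ so that, for $0<r\leq r_1$, the function $\Psi$ is defined, $\Psi\geq cr^{-p}$, and
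\begin{equation}\label{margin}
\Psi_\pi\geq\Psi+cr^{-p}\qquad\text{on }\supp\nabla\chi_\pi .
\end{equation}
\end{lem}

\begin{proof}
In this proof constants are independent of $M$ and $\kappa$. By symmetry consider a block of the first family, and let $X^+=S_w^{-1}(x_1,y_+)$. If $x\in\supp\chi_\pi$ and $y<0$, then $|\im\zeta|\leq2\ep M=2\kappa$. So on all of $\supp\chi_\pi$ we have $|\Psi_\pi-k\psi_a(X^+)|\leq C\kappa k$. By \eqref{H} and \eqref{psi},
\begin{equation}\label{compare}
k\big(c|X^+-a|^2-C\kappa\big)\leq\Psi_\pi-H(x_1,y_+)\leq Ck\big(|X^+-a|+\kappa\big).
\end{equation}
In particular, for small $\kappa$,
\begin{equation}\label{half}
\Psi_\pi\geq\tfrac12H(x_1,y_+)\geq k/4\geq cr^{-p}.
\end{equation}

On $\supp\nabla\chi_\pi$, either $|X^+-a|\geq\varrho/10$ or $r\geq M\delta^j$. In the first case we use \eqref{compare}. In the second we use \eqref{half} and $\mathbf H\leq CM^{-p}k$. For $M$ large and $\kappa$ small, both cases give
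\begin{equation*}
\Psi_\pi\geq\mathbf H+cr^{-p}\qquad\text{on }\supp\nabla\chi_\pi.
\end{equation*}

Now let $x\notin S$ be close to $S$, and suppose for instance that $\mathbf H(x)=H(x_1,y_+)$. Then $d(x_1,y_+)\approx r$, so $(x_1,y_+)\in S_w(F)$ for a word with $\delta^{|w|}\approx r$. Pick $a\in F'$ with $|X^+-a|\leq\kappa$. For $M$ large, the block $(w,a)$ has $\chi_\pi(x)=1$. Hence \eqref{compare} gives $\Psi\leq\mathbf H+C\kappa r^{-p}$. Taking $\kappa$ small proves \eqref{margin}.
\end{proof}

From now on $M,\kappa,\ep$ are fixed, and $r_1$ is small. By \eqref{margin}, a block that attains the minimum $\Psi(x)$ has $\chi_\pi=1$ near $x$. It also follows that $\Psi$ is locally Lipschitz, with $|\nabla\Psi|\leq r^{-C}$.

\subsection{An approximate solution and its nodal set}

Choose finitely many $g_i\in C^\infty(\T^3)$ that vanish near $S$ and whose jets $\mathcal Jg_i$ span $\R^4$ at every point of $\{r\geq r_1\}$. For parameters $t_i,t_{\pi,i}\in[-1,1]$ let
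\begin{equation*}
v=\sum_it_ig_i+\sum_\pi\chi_\pi\Big(U_{\pi,0}+\delta^{j}\sum_it_{\pi,i}U_{\pi,i}\Big),
\end{equation*}
where $j$ is the length of the word of $\pi$, and let $f=\dv(A_0\nabla v)$. Near $S$ only the derivatives of the cutoffs contribute to $f$. Lemmas \ref{jets} and \ref{dominate} give there, on each side of the interface,
\begin{equation}\label{flat}
|\nabla^lv|\leq r^{-C_l}e^{-\Psi},\qquad|\nabla^lf|\leq r^{-C_l}e^{-\Psi-cr^{-p}} .
\end{equation}
Thus $v$, extended by zero to $S$, is $C^1$ on $\T^3$ and smooth on each closed phase.

\begin{lem}\label{generic}
The parameters can be chosen so that $\mathcal Jv\neq0$ on $\T^3\setminus S$, and $|\mathcal Jv|\geq r^Ce^{-\Psi}$ near $S$.
\end{lem}

\begin{proof}
Choose them independently and uniformly at random. Consider a shell $s\leq r\leq2s$, with $s$ a small dyadic number. For $x$ in the shell, condition on all parameters except those of a block attaining $\Psi(x)$. Lemma \ref{jets} gives
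\begin{equation*}
\mathbb P\big(|\mathcal Jv(x)|\leq\eta e^{-\Psi(x)}\big)\leq s^{-C_*}\eta^4,\qquad\eta>0 .
\end{equation*}
Enlarge $C_*$ so that, for all large $l$ and $|x'-x|\leq s^l$,
\begin{equation*}
|\Psi(x')-\Psi(x)|\leq1,\qquad|\mathcal Jv(x')-\mathcal Jv(x)|\leq s^{l-C_*}e^{-\Psi(x)} .
\end{equation*}
The shell has an $s^l$-dense subset with $O(s^{-3l})$ points. The probability that $|\mathcal Jv|\leq2s^{l-C_*}e^{-\Psi}$ at one of them is $O(s^{l-5C_*})$. For $l>5C_*$ this is summable over dyadic $s$. By the Borel--Cantelli lemma, the second assertion holds almost surely.

On a compact subset of $\T^3\setminus S$, the jet $\mathcal Jv$ is uniformly Lipschitz and $\mathbb P(|\mathcal Jv(x)|\leq\eta)\leq C\eta^4$. Using an $\eta$-dense set, we see that $\mathcal Jv$ vanishes somewhere on the compact set with probability $O(\eta)$ for every $\eta>0$. So the first assertion also holds almost surely.
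\end{proof}

\begin{lem}\label{infinite}
The function $v$ changes sign, and $\Hm^2(Z(v))=\infty$.
\end{lem}

\begin{proof}
Consider the blocks $\pi=(w,a^*)$ with $j=|w|$ large. They are of type (I). Since $a^*$ is an interior point of $F$, the center $S_{w'}(a')$ of any other block of the first family is at distance at least $c\delta^j$ from $S_w(a^*)$. Only words with $|w'|=j+O(1)$ matter near that point. By \eqref{psi} there is a fixed small square $D$ about $a^*$ such that, for $(x_1,y)\in S_w(D)$, all other blocks of the first family have exponents at least $\Psi_\pi+ck$ on their supports.

Let $I_j$ be the union of the bases of the squares $S_{w'}(Q)$ with $|w'|=j+j_1$. Its length is $(m\delta)^{j+j_1}$. For $x_2\in I_j$ we have $H(x_2,0)\geq\frac12(1+\theta)^{j_1}k$. Fix $j_1$ large. Then by \eqref{half}, for $x_2\in I_j$ and $(x_1,y)\in S_w(D)$, the blocks of the second family also have exponents at least $\Psi_\pi+ck$. On this set $\pi$ attains the minimum $\Psi$, so $\chi_\pi=1$, and
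\begin{equation*}
e^{\Psi_\pi}v=\cos\big(k\im f_{a^*}(\zeta)\big)+o(1)\qquad\text{uniformly as }j\to\infty .
\end{equation*}

At $a^*$ we have $\pr_{X_1}\im f_{a^*}=-\pr_yh\neq0$. After shrinking $D$, the function $v$ therefore changes sign at least $ck$ times on each segment crossing this set in the $x_1$ direction. The integral over $(x_2,y)$ of the number of zeros on these segments is at most the area of the zero set. Summing over the $m^j$ disjoint squares $S_w(D)$, we get
\begin{equation*}
\Hm^2(Z(v))\geq c\,m^j\cdot k\cdot\delta^j\cdot(m\delta)^{j+j_1}=c'\big((1+\theta)(m\delta)^2\big)^j .
\end{equation*}
By \eqref{gain} this tends to infinity with $j$.
\end{proof}

\subsection{Proof of Theorem \ref{main-2}}

Fix $v$ as in Lemma \ref{generic}. In each phase, away from $S$, define
\begin{equation*}
b=\frac f{A_0\nabla v\cdot\nabla v+v^2},\qquad\sigma=e^{-vb},\qquad q=\sigma\,(vb-A_0\nabla v\cdot\nabla b).
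\end{equation*}
A direct computation gives $\dv(\sigma A_0\nabla v)=qv$ there. By \eqref{flat} and Lemma \ref{generic}, the derivatives of $b$ are bounded by $r^{-C_l}e^{\Psi-cr^{-p}}$. Hence those of $vb$, $b\nabla v$ and $A_0\nabla v\cdot\nabla b$ are bounded by $r^{-C_l}e^{-cr^{-p}}$. It follows that $\sigma>0$ and $q$ are smooth on each closed phase, including at $S$.

On $\sig=\{y=0\}\cup\{y=5\}$ the flux has the jump
\begin{equation*}
(\sigma_+-\sigma_-)v_y=q_\sig\,v,\qquad q_\sig=-\Big[bv_y\int_0^1e^{-tvb}\,dt\Big]_-^+,
\end{equation*}
and $q_\sig\in C^\infty(\sig)$ for the same reason. Thus $\dv(\sigma A_0\nabla v)=(q+q_\sig\delta_\sig)v$ on $\T^3$, where $\delta_\sig$ is surface measure.

Choose a positive, continuous, piecewise smooth function $w_0$ that equals $1$ on $\sig$ and whose flux $\sigma\pr_yw_0$ has the jump $q_\sig$. Put $A_1=w_0^2\sigma A_0$ and $v_1=v/w_0$. Then
\begin{equation*}
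-\dv(A_1\nabla v_1)+q_1v_1=0
\end{equation*}
weakly on $\T^3$, with $q_1$ piecewise smooth. Since $v_1$ changes sign, the lowest eigenvalue of the operator $-\dv A_1\nabla+q_1$ is a negative number $-\lambda$. Its eigenfunction $w_1$ is continuous and strictly positive, and it is piecewise smooth by regularity for transmission problems \cite{LU}. The function $u=v_1/w_1$ satisfies
\begin{equation*}
-\dv(w_1^2A_1\nabla u)=\lambda w_1^2u .
\end{equation*}
Since $Z(u)=Z(v)$, Lemma \ref{infinite} completes the proof. \qed

\section{Consequences of Theorems \ref{main-1} and \ref{main-2}}\label{CONS}

\subsection{Isotropic and planar composites}

In the following cases $\mathfrak m\equiv1$, so no smallness assumption is needed.

\begin{cor}
Let $A,\rho$ be piecewise analytic, for instance piecewise constant. If $A$ is scalar, or if $n=2$, then $c\sqrt\lambda\leq\Hm^{n-1}(Z(u))\leq C\sqrt\lambda$ for all eigenfunctions with large $\lambda$.
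\end{cor}

\subsection{The conductivity equation}

The local finiteness theorem of Hardt and Simon \cite{HS} does not extend to the class of equations considered in \cite{CW}, even without lower order terms.

\begin{cor}
For $n\geq3$ there are a ball $B\subset\R^n$, a uniformly elliptic symmetric matrix $A$ which is smooth on each closed side of a hyperplane, and a nonzero solution of $\dv(A\nabla u)=0$ in $B$ whose nodal set has infinite $\Hm^{n-1}$ measure in every neighborhood of the center.
\end{cor}

\begin{proof}
Let $A,\rho,u$ be as in Theorem \ref{main-2}. By compactness there is a point such that $Z(u)$ has infinite measure in each of its neighborhoods. Near that point \eqref{eq} has a positive piecewise smooth solution $w$ with the same $\lambda$, and $\dv(w^2A\nabla(u/w))=0$.
\end{proof}

We have not determined the largest mismatch for which Theorem \ref{main-1} holds. Also, the coefficients in Theorem \ref{main-2} are not piecewise analytic, so our results do not decide whether the condition on $\mathfrak m$ is needed in Theorem \ref{main-1}(i).

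\begin{thebibliography}{99}

\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset, and S. Vessella. The stability for the Cauchy problem for elliptic equations. \emph{Inverse Problems} 25 (2009), 123004.

\bibitem{A} S. Alinhac. Non-unicit\'e pour des op\'erateurs diff\'erentiels \`a caract\'eristiques complexes simples. \emph{Ann. Sci. \'Ecole Norm. Sup.} 13 (1980), 385--393.

\bibitem{CW} C. I. C\^arstea and J.-N. Wang. Propagation of smallness for an elliptic PDE with piecewise Lipschitz coefficients. arXiv:1904.04718.

\bibitem{CY} X. Chen and X. Yang. The sharp measure upper bound of the nodal sets of Neumann Laplace eigenfunctions on $C^{1,1}$ domains. arXiv:2412.16911.

\bibitem{DFV} T. Dai, E. Francini, and S. Vessella. Doubling inequality and strong unique continuation for an elliptic transmission problem. arXiv:2505.23423.

\bibitem{DF} H. Donnelly and C. Fefferman. Nodal sets of eigenfunctions on Riemannian manifolds. \emph{Invent. Math.} 93 (1988), 161--183.

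\bibitem{FLVW} E. Francini, C.-L. Lin, S. Vessella, and J.-N. Wang. Three-region inequalities for the second order elliptic equation with discontinuous coefficients and size estimate. \emph{J. Differential Equations} 261 (2016), 5306--5323.

\bibitem{HS} R. Hardt and L. Simon. Nodal sets for solutions of elliptic equations. \emph{J. Differential Geom.} 30 (1989), 505--522.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva. \emph{Linear and Quasilinear Elliptic Equations}. Academic Press, 1968.

\bibitem{LL} J. Le Rousseau and N. Lerner. Carleman estimates for anisotropic elliptic operators with jumps at an interface. \emph{Anal. PDE} 6 (2013), 1601--1648.

\bibitem{LV} Y. Y. Li and M. Vogelius. Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients. \emph{Arch. Ration. Mech. Anal.} 153 (2000), 91--151.

\bibitem{Lin} F.-H. Lin. Nodal sets of solutions of elliptic and parabolic equations. \emph{Comm. Pure Appl. Math.} 44 (1991), 287--308.

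\bibitem{L1} A. Logunov. Nodal sets of Laplace eigenfunctions: polynomial upper estimates of the Hausdorff measure. \emph{Ann. of Math.} 187 (2018), 221--239.

\bibitem{L2} A. Logunov. Nodal sets of Laplace eigenfunctions: proof of Nadirashvili's conjecture and of the lower bound in Yau's conjecture. \emph{Ann. of Math.} 187 (2018), 241--262.

\bibitem{LMNN} A. Logunov, E. Malinnikova, N. Nadirashvili, and F. Nazarov. The sharp upper bound for the area of the nodal sets of Dirichlet Laplace eigenfunctions. \emph{Geom. Funct. Anal.} 31 (2021), 1219--1244.

\bibitem{O1} OpenAI. Smooth counterexamples to Yau's nodal upper bound in dimensions three and four. Preprint, github.com/openai/math, 2026.

\bibitem{O2} OpenAI. Power-law violations of Yau's nodal upper bound. Preprint, github.com/openai/math, 2026.

\bibitem{PSSW} Y. Peres, O. Schramm, S. Sheffield, and D. B. Wilson. Tug-of-war and the infinity Laplacian. \emph{J. Amer. Math. Soc.} 22 (2009), 167--210.

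\bibitem{P} A. Pli\'s. On non-uniqueness in Cauchy problem for an elliptic second order differential equation. \emph{Bull. Acad. Polon. Sci.} 11 (1963), 95--100.

\bibitem{W} T. H. Wolff. Gap series constructions for the $p$-Laplacian. \emph{J. Anal. Math.} 102 (2007), 371--394.

\bibitem{Y} S.-T. Yau. Problem section. In \emph{Seminar on Differential Geometry}, Ann. of Math. Stud. 102, Princeton University Press, 1982, 669--706.

\end{thebibliography}
\end{document}
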